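\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newenvironment{remark}{\par\smallskip\noindent{\em Remark:}}{\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\Large A Greedy Analysis of Linear Reconstruction Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
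\maketitle

\begin{abstract}
We revisit the main theorem of Kasiviswanathan, Rudelson and Smith~\cite{KRS} on linear reconstruction attacks. A database has $n$ records, each with $d$ public bits and one secret bit. For every $k$ public attributes, a curator reports how many records satisfy a fixed non-degenerate boolean function of those attributes and the secret. The theorem says that if $n\ll d^k$, then noise $o(\sqrt n)$ cannot hide the secret bits, even when a constant fraction of the reports are arbitrary. Its proof depends on Rudelson's estimates for row products of random matrices, which use the moment method, concentration of measure and chaining.

We give a short, self-contained proof. It adds up the columns of a row product one at a time, and skips any column that correlates with the current sum or with its coordinatewise sine. The only probabilistic tools are the inequalities of Khintchine and Hoeffding and a union bound. The proof also gives more: it covers the optimal range $n\le cd^k$, with no iterated logarithm, and the attack tolerating arbitrary errors runs in $O(d^kn^2)$ time.
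\end{abstract}

\section{Introduction}
A curator who publishes statistics about sensitive data must perturb them enough to protect the individual records. A \emph{reconstruction attack} shows that a given amount of perturbation is too little, by recovering almost all of the sensitive data from what was published.

We work in the model of \emph{attribute privacy}~\cite{KRSU,KRS}. The database is $D=(U|\bs)$. The attacker knows the matrix $U\in\{0,1\}^{n\times d}$ of nonsensitive attributes and wants the secret column $\bs\in\{0,1\}^n$. Success is measured in the Hamming distance $d_H$.

\begin{definition}[Attribute Non-Privacy]
A mechanism is \emph{attribute non-private} if there is an attack with the following property. For infinitely many $n$ there is a matrix $U$ such that, for every $\bs$, the attack turns $U$ and the output of the mechanism on $(U|\bs)$ into a vector $\hat\bs$ that satisfies $d_H(\bs,\hat\bs)=o(n)$ with probability $1-o(1)$.
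\end{definition}

One specially designed $U$ would meet this definition. Like~\cite{KRS}, we prove the stronger statement that the attack works for a uniformly random $U$, except with exponentially small probability.

\paragraph{Linear Reconstruction Attacks.}
A linear attack derives a system $A\bs\approx\bz$ from the release and solves it approximately. Dinur and Nissim~\cite{DN} introduced such attacks for random subset sums. Dwork, McSherry and Talwar~\cite{DMT} showed that minimizing the $\ell_1$ error (``LP decoding'') withstands a constant fraction of arbitrary answers, and Dwork and Yekhanin~\cite{DY} obtained fast attacks from least squares. Kasiviswanathan, Rudelson, Smith and Ullman~\cite{KRSU} attacked contingency tables, and De~\cite{De} extended their result to arbitrary errors by relating LP decoding to Euclidean sections of $\ell_1$.

The main theorem of~\cite{KRS} (Theorem~3.1 there, stated formally as Theorems~3.2 and~3.3) covers every \emph{non-degenerate} boolean function of $k+1$ variables, meaning every function of full degree. It assumes $n\le cd^k/\log_{(\ell)}d$, where $\log_{(\ell)}$ is the logarithm iterated a fixed number $\ell$ of times.

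\paragraph{Row Products.}
The difficulty of that theorem lies in a result of Rudelson~\cite{R}. The \emph{row product} of $k$ matrices of size $d\times n$ is the $d^k\times n$ matrix whose $i$th column is the tensor product of their $i$th columns. For random factors and $n$ in the range above, Rudelson proved that it embeds $\ell_2^n$ into $\ell_1$ with constant distortion. His proof counts paths to bound the operator norm, extends Talagrand's inequality to polyconvex functions, and derives small ball estimates from uniform bounds on submatrices. It then combines these by a chaining argument for the infimum of a random process. We know of no other earlier proof of this embedding.

More is known about singular values. Bandeira, Lucca, Nizi\'c-Nikolac and van Handel~\cite{BLNV} bound the norm of a row product by matrix chaos inequalities, and they announce that a variant removes the iterated logarithm for the least singular value (their Remark~4.2). Kogan, Nandy and Huang~\cite{KNH} obtain an optimal least singular value bound when the columns are tensor powers. General matrices built from independent vectors are treated in~\cite{ALPT,T}. Singular values alone give no protection against arbitrary errors, as an identity matrix padded with zero rows shows.

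\paragraph{Our Results.}
We prove both parts of the main theorem of~\cite{KRS} without using any of these results.
\begin{enumerate}
\item We give an elementary proof that a random row product embeds $\ell_2^n$ into $\ell_1$ whenever $n\le cd^k$ (Theorem~\ref{thm:row}). The assumptions on the entries and the failure probability $e^{-\Omega(d)}$ are those of~\cite{R}. The same argument bounds the operator norm.
\item We deduce that a single attack, running in $O(d^kn^2)$ time, works both with and without a constant fraction of arbitrary errors (Theorem~\ref{thm:main}). The time bound given in~\cite{KRS} for arbitrary errors is $O(d^{2k}n^3+d^{2.5k}n^2)$.
\end{enumerate}
The results on $M$-estimators in~\cite[Section~4]{KRS} are separate from this theorem and do not involve row products. We do not treat them.

\paragraph{Techniques for Deriving the Attack.}
Taking one finite difference in each of the $k$ public variables turns a non-degenerate function into a product. This identity is from~\cite[Proposition~3.6]{KRS}; see also~\cite[Section~2]{R}. There it is a step in the analysis. Here the attacker applies it to the released numbers, so the system to be decoded is itself a centered row product. This change also avoids a step of~\cite{KRS} that does not hold as stated (Appendix~\ref{app:section}).

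\paragraph{Techniques for Analyzing the Attack.}
The usual net argument fails for a row product $A$. An estimate for one vector $A\bx$ can fail with probability $e^{-O(d)}$, whereas a net has $e^{\Omega(n)}$ points. We therefore control only most of the terms of $A\bx=\sum_i x_i\ba_i$, where the $\ba_i$ are the columns. We visit the terms in decreasing order of $|x_i|$, and add a term to the running sum $\bv$ only if $\ba_i$ is nearly orthogonal to both $\bv$ and $\sin\bv$. The first test keeps the $\ell_2$ norm of $\bv$ small. The second forces the average of $1-\cos\bv$, and hence the $\ell_1$ norm, to grow. These two facts are deterministic. It remains to show that little is skipped. What happens in the first $m$ steps depends only on the $m$ largest coordinates of $\bx$, and skipping a constant fraction of these steps is unlikely enough to pay for a union bound over those coordinates.

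Two familiar ideas enter here. Following a smooth function of a sum one term at a time goes back to Lindeberg~\cite{L}. Counting bad events in each prefix of the sorted coordinates and then summing by parts is how Berinde \emph{et al.}~\cite{BGIKS} analyze expander matrices. Union bounds over the largest coordinates of a vector are also central in~\cite{ALPT,R,T}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and proves a decoding lemma. Section~\ref{sec:reduce} reduces the release to a linear system, and Section~\ref{sec:row} proves the row product theorem. The two appendices contain side remarks that the proof does not use.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$. The symbols $\|\cdot\|$ and $\|\cdot\|_1$ denote the ordinary Euclidean and $\ell_1$ norms. On the range $\R^N$ of our matrices it is more convenient to use averages:
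\[
\langle\ba,\bv\rangle=\frac1N\sum_J a_Jv_J,\qquad
|\bv|_2=\langle\bv,\bv\rangle^{1/2},\qquad
|\bv|_1=\frac1N\sum_J|v_J|\le|\bv|_2 .
\]
The functions $\sin$ and $\operatorname{sign}$ act on vectors coordinatewise. A vector is \emph{$(\gamma,\beta)$-small} if at most a $\gamma$ fraction of its entries exceed $\beta$ in absolute value. The integer $k\ge1$ is a constant, and running times count arithmetic operations.

\paragraph{Two Classical Inequalities.}
Hoeffding's inequality~\cite{Ho} says that an average of $p$ independent $[0,1]$-valued variables falls more than $t$ below its mean with probability at most $e^{-2pt^2}$. Khintchine's inequality says that if $\xi_1,\dots,\xi_p$ are independent, centered and bounded by $1$ in absolute value, then
\begin{equation}\label{eq:khin}
\Big\|\sum_j w_j\xi_j\Big\|_{L_q}^2\le q\sum_j w_j^2
\qquad\text{for all real $w_j$ and all real $q\ge2$.}
\end{equation}
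For uniform signs see~\cite{Ha}. The general case follows by Jensen's inequality, since each $\xi_j$ is a conditional expectation of a uniform sign.

\subsection{Decoding Noisy Linear Systems}
The next lemma is the standard analysis of LP decoding~\cite{DMT,De}, followed by the standard subgradient method~\cite[Section~3.2]{N}.

\begin{lemma}\label{lem:decode}
Let $\kappa>0$, and let $A$ be an $N\times n$ matrix such that
\begin{equation}\label{eq:embed}
\kappa\|\bx\|\le|A\bx|_1\le|A\bx|_2\le4\|\bx\|\qquad\text{for all }\bx\in\R^n.
\end{equation}
Let $\bz=A\bs+\be$, where $\bs\in\{0,1\}^n$ and $\be$ is $((\kappa/16)^2,\beta)$-small. From $A$, $\bz$ and $\kappa$ one can compute, in $O(Nn^2/\kappa^2)$ time, a vector $\hat\bs\in\{0,1\}^n$ with $d_H(\bs,\hat\bs)\le(16\beta/\kappa)^2$.
\end{lemma}
\begin{proof}
Let $\Phi(\bx)=|A\bx-\bz|_1$, $\bh=\bx-\bs$ and $S=\{J:|e_J|>\beta\}$. The quantity $|(A\bh)_J-e_J|-|e_J|$ is at least $-|(A\bh)_J|$ for $J\in S$, and at least $|(A\bh)_J|-2\beta$ otherwise. Averaging and using Cauchy--Schwarz on $S$,
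\[
\Phi(\bx)-\Phi(\bs)\ \ge\ |A\bh|_1-2\sqrt{|S|/N}\,|A\bh|_2-2\beta\ \ge\ \frac\kappa2\|\bh\|-2\beta .
\]
Put $\rho=\kappa/8$, and call $\bx$ \emph{good} if $\Phi(\bx)\le\Phi(\bs)+\rho$. Rounding a good $\bx$ to a nearest $\hat\bs\in\{0,1\}^n$ gives $\sqrt{d_H(\bs,\hat\bs)}\le2\|\bh\|\le8\beta/\kappa+1/2$. The left side is $0$ or at least $1$, so it is at most $16\beta/\kappa$.

To find a good point, start at $\bx=0$ and repeatedly subtract $(\rho/16)\bg$, where $\bg=N^{-1}A^\top\operatorname{sign}(A\bx-\bz)$. We have $\|\bg\|\le4$ by~\eqref{eq:embed}, and $\bg^\top(\bx-\bs)\ge\Phi(\bx)-\Phi(\bs)$ by convexity. So a step from a point that is not good lowers $\|\bx-\bs\|^2$ by more than $\rho^2/8-\rho^2/16=\rho^2/16$. Since $\|\bs\|^2\le n$, one of the first $\lceil16n/\rho^2\rceil$ iterates is good, and hence so is the one with the least $\Phi$. Each step costs $O(Nn)$.
\end{proof}

\section{Releasing Counts of Non-Degenerate Boolean Functions}\label{sec:main}
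Every $f:\{0,1\}^{k+1}\to\{0,1\}$ agrees with a unique multilinear polynomial in variables $u_1,\dots,u_k,s$, and its coefficients are integers. Let $\alpha_0$ be the coefficient of $u_1\cdots u_k$, and let $\alpha$ be the coefficient of $u_1\cdots u_ks$.

\begin{definition}
The function $f$ is \emph{non-degenerate} if $\alpha\ne0$. In that case $|\alpha|\ge1$.
\end{definition}

\paragraph{Problem Statement.}
For $D=(U|\bs)$, let $\Sigma_f(D)$ be the vector of the $d^k$ counts
\[
\Sigma_f(D)_J=\sum_{i=1}^n f(U_{i,j_1},\dots,U_{i,j_k},s_i),\qquad J=(j_1,\dots,j_k)\in[d]^k .
\]
The attacker receives $U$ and an approximation $\by$ to $\Sigma_f(D)$. Releasing the fractions $\Sigma_f(D)/n$ is the same problem with the noise divided by $n$.

\paragraph{Our Results.}
We prove the following form of the theorem of~\cite{KRS}.

\begin{theorem}\label{thm:main}
For each $k\ge1$ there are constants $c,\gamma,C,c_1,c_2>0$ with the following property. Let $f:\{0,1\}^{k+1}\to\{0,1\}$ be non-degenerate and let $1\le n\le cd^k$. There is a deterministic attack $(U,\by)\mapsto\hat\bs$, running in $O(d^kn^2)$ time, such that with probability at least $1-c_1e^{-c_2d}$ over a uniform $U\in\{0,1\}^{n\times d}$,
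\[
\by-\Sigma_f((U|\bs))\text{ is $(\gamma,\beta)$-small}\quad\Longrightarrow\quad d_H(\bs,\hat\bs)\le C\beta^2
\]
holds simultaneously for all $\bs\in\{0,1\}^n$, all $\by$ and all $\beta\ge0$. In particular, a mechanism releasing $\Sigma_f(D)$ is attribute non-private if its noise is $o(\sqrt n)$
\begin{enumerate}
\item on every entry, or
\item on all but a $\gamma$ fraction of the entries.
\end{enumerate}
\end{theorem}

\subsection{Reducing to a Row Product System}\label{sec:reduce}
We use the terminology of~\cite{KRS}.

\begin{definition}[Row Product]
The row product $T_{(1)}\odot\dots\odot T_{(k)}$ of $k$ matrices of size $p\times n$ is the $p^k\times n$ matrix whose entry in row $J=(j_1,\dots,j_k)\in[p]^k$ and column $i$ is $\prod_{l=1}^k(T_{(l)})_{j_l,i}$.
\end{definition}

\begin{definition}[$\tau$-Random Matrix]
A matrix is \emph{$\tau$-random} if its entries are independent and each entry $\xi$ satisfies $|\xi|\le1$, $\E\xi=0$ and $\E\xi^2\ge\tau^2$.
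\end{definition}

Assume $d\ge2k$. Put $p=\lfloor d/(2k)\rfloor\ge d/(4k)$ and $N=p^k$. Label the first $2kp$ attributes as
\[
\pi(l,b,j)=(2l-2+b)p+j,\qquad l\in[k],\ b\in\{0,1\},\ j\in[p],
\]
and define
\[
(T_{(l)})_{j,i}=U_{i,\pi(l,1,j)}-U_{i,\pi(l,0,j)},\qquad A=T_{(1)}\odot\dots\odot T_{(k)} .
\]
For $J\in[p]^k$ and $b\in\{0,1\}^k$, let $J^b=(\pi(1,b_1,j_1),\dots,\pi(k,b_k,j_k))\in[d]^k$. These $2^kN$ tuples are distinct. Define $\Delta:\R^{d^k}\to\R^N$ by
\[
(\Delta\by)_J=\sum_{b\in\{0,1\}^k}(-1)^{k-b_1-\dots-b_k}\,y_{J^b}.
\]

\begin{claim}\label{cl:diff}
$\Delta\Sigma_f(D)=A(\alpha_0\one+\alpha\bs)$, where $\one$ is the all-ones vector.
\end{claim}
\begin{proof}
Consider the contribution of one record $i$ and one monomial of $f$. If the monomial omits $u_l$, then the terms with $b_l=0$ and $b_l=1$ cancel. For $u_1\cdots u_k$, the alternating sum is the expansion of $\prod_l(U_{i,\pi(l,1,j_l)}-U_{i,\pi(l,0,j_l)})=A_{J,i}$. For $u_1\cdots u_ks$, it is $A_{J,i}s_i$.
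\end{proof}

\paragraph{Setting up the Attack.}
The attacker computes $A$ and $\bz=(\Delta\by-\alpha_0A\one)/\alpha$ in $O(Nn)$ time, and runs the decoder of Lemma~\ref{lem:decode} with $\kappa=4^{-k}/25$. The analysis uses Theorem~\ref{thm:row}, which is proved in the next subsection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_0\le1$ be the constant of Theorem~\ref{thm:row} for $\tau^2=1/2$. Put $c=(4k)^{-k}c_0$ and $\gamma=(4k)^{-k}(\kappa/16)^2$. The assumption $1\le n\le cd^k$ gives $d\ge4k$ and $n\le c_0N$.

The entries of $T_{(1)},\dots,T_{(k)}$ are differences of disjoint pairs of uniform bits, so these matrices are independent and $\tau$-random. By Theorem~\ref{thm:row}, $A$ satisfies~\eqref{eq:embed} with probability at least $1-c_1e^{-c_2d}$. This event depends only on $U$.

By Claim~\ref{cl:diff}, $\bz-A\bs=\Delta(\by-\Sigma_f(D))/\alpha$. Each entry of $\by$ affects at most one entry of $\Delta\by$, and $|\alpha|\ge1$. So if $\by-\Sigma_f(D)$ is $(\gamma,\beta)$-small, then at most $\gamma d^k\le(\kappa/16)^2N$ entries of $\bz-A\bs$ exceed $2^k\beta$ in absolute value. Lemma~\ref{lem:decode} now gives the theorem with $C=(2^{k+4}/\kappa)^2$.
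\end{proof}

\begin{remark}
The tuples $J^b$ are strictly increasing, so the proof also applies when counts are released only for the $\binom dk$ sets of attributes.
\end{remark}

\subsection{Spectral and Geometric Properties of Random Row Products}\label{sec:row}
For $n\le cp^k/\log_{(\ell)}p$, the following theorem is, up to the values of the constants, due to Rudelson~\cite[Theorems~1.3 and~1.6]{R}.

\begin{theorem}\label{thm:row}
Let $k\ge1$, $0<\tau\le1$ and $\mu=(\tau^2/2)^k$. There are constants $c_0\in(0,1]$ and $c_3,c_4>0$, depending only on $k$ and $\tau$, with the following property. Let $A$ be the row product of $k$ independent $\tau$-random $p\times n$ matrices, let $N=p^k$, and assume $n\le c_0N$. Then with probability at least $1-c_3e^{-c_4p}$,
\[
\frac{\mu}{25}\,\|\bx\|\le|A\bx|_1\le|A\bx|_2\le4\|\bx\|\qquad\text{for all }\bx\in\R^n .
\]
\end{theorem}

The columns $\ba_1,\dots,\ba_n$ of $A$ are independent and have entries in $[-1,1]$. Their tensor structure is used only in the following standard estimates for a single column.

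\begin{lemma}\label{lem:col}
Let $\ba$ be a column of $A$.
\begin{enumerate}
\item[(a)] $\Pr[\,|\ba|_2^2<\mu\,]\le ke^{-\tau^4p/2}$.
\item[(b)] If $\bv$ is a fixed vector with $|\bv|_2\le2$, and $q\ge2$, then $\Pr[\,|\langle\ba,\bv\rangle|>12(q/p)^{k/2}\,]\le\frac12e^{-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a_J=\xi_{1,j_1}\cdots\xi_{k,j_k}$. Then $|\ba|_2^2=\prod_l\big(\frac1p\sum_j\xi_{l,j}^2\big)$. By Hoeffding's inequality, each factor is below $\tau^2/2$ with probability at most $e^{-\tau^4p/2}$. This proves (a).

For (b), write $\sum_Ja_Jv_J=\sum_j\xi_{k,j}W_j$, where each $W_j$ is a sum of the same form in the first $k-1$ factors. Apply~\eqref{eq:khin} conditionally on the $W_j$, and then the triangle inequality in $L_{q/2}$:
\[
\Big\|\sum_j\xi_{k,j}W_j\Big\|_{L_q}^2\le q\,\Big\|\sum_jW_j^2\Big\|_{L_{q/2}}\le q\sum_j\|W_j\|_{L_q}^2 .
\]
By induction on $k$, this is at most $q^k\sum_Jv_J^2\le4q^kN$. Hence $\|\langle\ba,\bv\rangle\|_{L_q}\le2(q/p)^{k/2}$, and Markov's inequality bounds the probability by $6^{-q}\le\frac12e^{-q}$.
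\end{proof}

\subsubsection{The Greedy Sum}
Put $\eps=\mu/400$ and $\delta=\eps^2$. Choose $\eta>0$ and $c_0\in(0,\delta]$, depending only on $k$ and $\tau$, so small that
\begin{equation}\label{eq:const}
144\cdot2^k\left[\Big(\frac3\delta\Big)^k\int_0^{c_0}\ln^k\frac{2e}{t}\,dt+\eta^k\right]\le\delta .
\end{equation}
This is possible because the integral converges at $0$.

A \emph{grid vector} is a vector $\bx\in N^{-1/2}\mathbb{Z}^n$ with $0<\|\bx\|\le1$. List its nonzero coordinates in non-increasing order of absolute value, breaking ties by index. Let $i_1,\dots,i_m$ be their positions and $\lambda_1,\dots,\lambda_m$ their values. For $r\in[m]$, define
\[
q_r=\frac3\delta\ln\frac{2eN}{r}+\eta p\lambda_r^2\ \ge\ 2,\qquad\qquad t_r=12\,(q_r/p)^{k/2}.
\]
The first term of $q_r$ will pay for a union bound, and the second will give the failure probability $e^{-\Omega(p)}$.

The sum $\sum_rt_r^2$ is at most the left side of~\eqref{eq:const}. To see this, use $(a+b)^k\le2^k(a^k+b^k)$ and $\sum_r\lambda_r^{2k}\le1$, and note that $\frac1N\sum_{r\le m}\ln^k(2eN/r)$ is a lower Riemann sum over $[0,m/N]\subseteq[0,c_0]$. Therefore, by Cauchy--Schwarz,
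\begin{equation}\label{eq:budget}
\sum_{r=1}^m|\lambda_r|\,t_r\le\eps .
\end{equation}

\begin{definition}[Greedy Sum]
Given a grid vector $\bx$, start with $\bv=0$. For $r=1,\dots,m$, \emph{accept} step $r$ if
\[
|\langle\ba_{i_r},\bv\rangle|\le t_r\qquad\text{and}\qquad|\langle\ba_{i_r},\sin\bv\rangle|\le t_r,
\]
and in that case replace $\bv$ by $\bv+\lambda_r\ba_{i_r}$. Otherwise \emph{reject} the step and leave $\bv$ unchanged. Let $\tilde\bx$ be $\bx$ with its rejected coordinates set to zero, so that the final value of $\bv$ is $A\tilde\bx$.
\end{definition}

The first claim is deterministic. It says that the accepted part of $\bx$ obeys bounds of the kind we want.

\begin{claim}\label{cl:accept}
At every stage $|\bv|_2\le2$. If $|\ba_i|_2^2\ge\mu$ for all $i$, then
\[
|A\tilde\bx|_1\ge\frac{2\mu}3\Big(1-e^{-\|\tilde\bx\|^2/2}\Big)-\eps .
\]
\end{claim}
\begin{proof}
An accepted step raises $|\bv|_2^2$ by at most $2|\lambda_r|t_r+\lambda_r^2$. By~\eqref{eq:budget}, $|\bv|_2^2\le2\eps+1\le4$ throughout.

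For the lower bound, let $\psi(v)=1-\cos v$ and $\Psi(\bv)=\frac1N\sum_J\psi(v_J)$. Note that $\Psi(\bv)\le|\bv|_1$. For real $v$ and $|w|\le|\lambda|\le1$, Taylor's theorem gives
\[
\psi(v+w)\ \ge\ \psi(v)+w\sin v+\frac{w^2}2\big(1-\psi(v)\big)-\frac{|w|^3}6
\ \ge\ \Big(1-\frac{\lambda^2}2\Big)\psi(v)+w\sin v+\frac{w^2}3 .
\]
Apply this to each coordinate in an accepted step, and average:
\[
\Psi(\bv+\lambda_r\ba_{i_r})\ge\Big(1-\frac{\lambda_r^2}2\Big)\Psi(\bv)-|\lambda_r|t_r+\frac{\mu\lambda_r^2}3 .
\]
In other words, the step replaces the gap $G=2\mu/3-\Psi(\bv)$ by at most $(1-\lambda_r^2/2)G+|\lambda_r|t_r$. The gap starts at $2\mu/3$, and $0<1-\lambda_r^2/2\le e^{-\lambda_r^2/2}\le1$. By~\eqref{eq:budget}, the final gap is at most $(2\mu/3)e^{-\|\tilde\bx\|^2/2}+\eps$.
\end{proof}

\subsubsection{Bounding the Rejected Part}

\begin{claim}\label{cl:reject}
With probability at least $1-e^{-\delta\eta p}$, every grid vector satisfies $\|\bx-\tilde\bx\|^2\le2\delta$.
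\end{claim}
\begin{proof}
For a grid vector with $m$ nonzero coordinates, call a set of steps $B\subseteq[m]$ \emph{large} if both $|B|>\delta m$ and $\sum_{r\in B}\lambda_r^2>\delta$.

Fix such a vector $\bx$ and a large set $B$. Just before step $r$, the vectors $\bv$ and $\sin\bv$ are determined by $\ba_{i_1},\dots,\ba_{i_{r-1}}$, and $|\sin\bv|_2\le|\bv|_2\le2$ by Claim~\ref{cl:accept}. The column $\ba_{i_r}$ is independent of these earlier columns. By Lemma~\ref{lem:col}(b), conditionally on them, step $r$ is rejected with probability at most $e^{-q_r}$. Hence
\[
\Pr[\text{all steps in $B$ are rejected}]\le\exp\Big(-\sum_{r\in B}q_r\Big)\le\Big(\frac{2eN}m\Big)^{-3m}e^{-\delta\eta p}.
\]
Now count the pairs $(\bx,B)$ with a given $m$. The $m$ positive integers $\sqrt N|x_i|$ have sum at most $\sqrt{Nm}\le N$. They are determined by their partial sums, so for each support there are at most $\binom Nm$ choices for them. Including the support, the signs and $B$, there are at most $\binom nm\binom Nm4^m\le(2eN/m)^{2m}$ pairs. Since $\sum_{m=1}^n(2eN/m)^{-m}\le\sum_{m\ge1}(2e)^{-m}<1$, with probability at least $1-e^{-\delta\eta p}$ no grid vector has a large set of rejected steps.

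Assume this event, and let $B$ be the set of rejected steps of a grid vector $\bx$. Let $m_0$ be the largest $l\le m$ with $|B\cap[l]|>\delta l$, or $0$ if there is none. If $m_0\ge1$, then keeping only $\lambda_1,\dots,\lambda_{m_0}$ gives a grid vector whose greedy sum consists of the first $m_0$ steps for $\bx$. Its rejected set $B\cap[m_0]$ is not large, so
\[
\sum_{r\in B\cap[m_0]}\lambda_r^2\le\delta .
\]
The remaining set $B'=B\setminus[m_0]$ satisfies $|B'\cap[l]|\le\delta l$ for all $l\le m$. Summing by parts, with $\lambda_{m+1}=0$,
\[
\sum_{r\in B'}\lambda_r^2=\sum_{l=1}^m|B'\cap[l]|\,(\lambda_l^2-\lambda_{l+1}^2)\le\delta\sum_{l=1}^ml\,(\lambda_l^2-\lambda_{l+1}^2)=\delta\|\bx\|^2\le\delta .
\]
Adding the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Assume that the event of Claim~\ref{cl:reject} holds and that $|\ba_i|_2^2\ge\mu$ for all $i$. By Lemma~\ref{lem:col}(a), this fails with probability at most $e^{-\delta\eta p}+kp^ke^{-\tau^4p/2}\le c_3e^{-c_4p}$.

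Let $\bu\in\R^n$ be a unit vector. Rounding its coordinates toward zero gives a grid vector $\bx$ with $\|\bu-\bx\|\le\sqrt{n/N}\le\eps$. Therefore
\[
\|\bu-\tilde\bx\|\le\eps+\sqrt{2\delta}\le3\eps\le1/2 .
\]
Let $M=\max_{\|\bu\|=1}|A\bu|_2$. By Claim~\ref{cl:accept}, $|A\bu|_2\le|A\tilde\bx|_2+M/2\le2+M/2$. Taking the maximum over $\bu$ gives $M\le4$.

Finally, $\|\tilde\bx\|\ge1/2$ and $1-e^{-1/8}\ge1/9$. Using Claim~\ref{cl:accept} again,
\[
|A\bu|_1\ge|A\tilde\bx|_1-3\eps M\ge\frac{2\mu}{27}-13\eps\ge\frac\mu{25}.\qedhere
\]
\end{proof}

\appendix
\section{Row Function Matrices Before Differencing}\label{app:section}
The attacks in~\cite{KRS} work directly with the $d^k\times n$ \emph{row function matrix} $\Pi_h$. Its $(J,i)$ entry is $h(U_{i,j_1},\dots,U_{i,j_k})$, where $h=f(\cdot,1)-f(\cdot,0)$.

Their lower bounds on this matrix follow from our proof. As in Claim~\ref{cl:diff}, $\Delta\Pi_h=\alpha A$, and $\Delta$ does not increase the ordinary $\ell_1$ norm. So whenever~\eqref{eq:embed} holds,
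\[
d^{k/2}\|\Pi_h\bx\|\ge\|\Pi_h\bx\|_1\ge\|A\bx\|_1\ge\kappa(4k)^{-k}d^k\|\bx\|\qquad\text{for all }\bx\in\R^n.
\]
This gives~\cite[Theorems~3.8 and~3.9]{KRS} for $n\le cd^k$. In particular, their least squares attack works unchanged in that range.

For LP decoding, \cite[Theorem~B.4]{KRS} asserts in addition that $\Pi_h$ is a Euclidean section with high probability, meaning that $\|\Pi_h\bx\|_1=\Omega(d^{k/2}\|\Pi_h\bx\|)$ for all $\bx$. This does not hold throughout the stated range. Let $k=2$, let $f$ be the parity of three bits, let $n\le d^2$, and take $\bx=\one/\sqrt n$. Then $h(u_1,u_2)=(-1)^{u_1+u_2}$. The $d$ entries of $\Pi_h\bx$ with $j_1=j_2$ equal $\sqrt n$, and every other entry has second moment $1$. Hence
\[
\|\Pi_h\bx\|\ge\sqrt{dn},\qquad\E\|\Pi_h\bx\|_1\le d\sqrt n+d^2\le2d^2 .
\]
The ratio $\|\Pi_h\bx\|_1/(d\,\|\Pi_h\bx\|)$ therefore has expectation at most $2\sqrt{d/n}$, which tends to $0$ when $n/d\to\infty$. For this reason our attack takes differences before it decodes. The statement of the main theorem of~\cite{KRS} is unaffected, as Theorem~\ref{thm:main} shows.

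\section{Optimality of the Range}\label{app:range}
Theorem~\ref{thm:main} fails when $n/d^k\to\infty$, as the Gaussian mechanism~\cite{DKMMN} shows. Add independent centered Gaussian noise of variance $d^k$ to each count, and let $\beta=(nd^k)^{1/4}=o(\sqrt n)$. Each noise entry exceeds $\beta$ in absolute value with probability $o(1)$. By Markov's inequality, for any fixed $\gamma>0$ the noise is $(\gamma,\beta)$-small with probability $1-o(1)$.

On the other hand, flipping one secret bit moves $\Sigma_f(D)$ by at most $d^{k/2}$ in Euclidean norm, which is one standard deviation of the noise. So for any $U$ and a uniform $\bs$, every attack gets each bit wrong with probability at least $\Pr[Z>1/2]>0.3$, where $Z$ is standard normal. The expected Hamming error is therefore more than $0.3n$.

\end{document}
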